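\documentclass{iopjournal}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Nc}{N_{\rm c}}
\newcommand{\vq}{\vec q}
\newcommand{\vk}{\vec k}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\calN}{\mathcal N}
\newcommand{\te}{\tilde\varepsilon}

\begin{document}

\title{A causal quarkyonic matter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The IdylliQ model describes quarkyonic matter as an ideal gas of baryons whose quarks obey the Pauli principle. Its known exact solution uses a frozen, Yukawa-shaped quark distribution $\varphi$ in the baryon, and its sound speed $c_s$ diverges at quark saturation. We remove both restrictions on $\varphi$. We first prove that the divergence occurs for every frozen, decreasing, square-integrable $\varphi$. For a class of smooth $\varphi$ we find the exact ground state above saturation. It is a hollow baryon shell, which for a Gaussian persists to four times the quark saturation density. We then determine $\varphi$ by minimizing the energy of confined quarks. For any number of colors $\Nc$ and at all densities, we prove an upper bound on $c_s$ without using a regulator. For harmonic confinement and baryon radii of $0.5$--$0.8$ fm it gives $c_s^2\le0.62$, while $c_s^2$ still exceeds $1/3$ at some density. At large $\Nc$ we solve this model at all densities in terms of Airy functions, with an explicit bound on the finite-$\Nc$ correction to the energy. Finally, we derive the consequences for the hyperon threshold.
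\end{abstract}

\section{Introduction}\label{sec:intro}

In quarkyonic matter a quark Fermi sea coexists with confinement \cite{MP}. Such matter can stiffen rapidly at a few times the nuclear density $n_0=0.16\,{\rm fm}^{-3}$, as neutron star observations suggest \cite{MR}. The proposed mechanism is quark saturation: the quarks inside baryons fill the low-momentum states and so restrict the states open to baryons \cite{Kojo21}.

The IdylliQ model of Fujimoto, Kojo and McLerran \cite{FKM}, recently reviewed by Kojo \cite{Kojo26}, makes this mechanism explicit. It rests on three assumptions:
\begin{itemize}
\item[(i)] confinement is the only interaction;
\item[(ii)] the quark momentum distribution $\varphi$ in a baryon is independent of density;
\item[(iii)] $\varphi$ has the Yukawa form $\rme^{-q/\Lambda}/q$.
\end{itemize}
Above saturation, baryons then occupy a bulk with probability $1/\Nc^3$ and a shell with probability one. In neutron matter the threshold of a $uds$ hyperon $Y$ moves from $\mu_B=M_Y$ to $2M_Y-M_N$ \cite{FKMY}.

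The sound speed of this solution diverges at saturation \cite{FKM}, which is a recognized defect of the model \cite{McLerran26}. Nowak treated the Yukawa model as a linear program and proved that the bulk-plus-shell state is the minimizer in neutron matter. The acausal interval remains when mean-field potentials are added \cite{Nowak}. Gaussian distributions have been used to locate the onset \cite{Koch}. Saito, Miyatsu and Cheoun went past the onset with a Gaussian-type $\varphi$ that depends on a scalar mean field \cite{SMC,MCS}. They assumed the bulk-plus-shell form and found a jump in the pressure. Following the suggestion of Ref.~\cite{FKM} to smear the Fermi surface, they removed the jump with a phenomenological regulator. Reference~\cite{MCS} leaves open whether the assumed state respects Fermi statistics and minimizes the energy, and it calls for a treatment that keeps the quark occupation below one.

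In this article we drop assumptions (iii) and (ii), in that order, and keep the Pauli constraints exact. Section~\ref{sec:schematic} gives the physical picture. In Sec.~\ref{sec:rigid} we show that changing the shape of a rigid baryon does not cure the singularity, and we find the true ground state for smooth $\varphi$. Section~\ref{sec:soft} contains the main results: the model with deformable baryons is causal, and it is solvable at large $\Nc$. Hyperons are discussed in Sec.~\ref{sec:hyperons}, and Sec.~\ref{sec:summary} is a summary.

\section{Rigid and compressible baryons: a schematic view}\label{sec:schematic}

This section is heuristic, and the later derivations do not rely on it.

Let $\varphi$ have width $\sigma$. Slow baryons of density $n$ produce a quark occupation of order $n/\sigma^3$, so saturation occurs at $n\sim\sigma^3$. If $\sigma$ is fixed, the density can increase only if baryons move to higher momenta. Each added baryon forces many others to move, and the chemical potential rises abruptly.

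The baryon can instead increase $\sigma$. Its mass $M(\sigma)=\Nc(a\sigma+c/\sigma^2-V_0)$ is stationary at the vacuum value $M$, so a small change costs nothing at first order. Setting $\sigma\propto n^{1/3}$ gives
\begin{equation}
\varepsilon=An^{4/3}+Bn^{1/3}-\Nc V_0\,n .
\end{equation}
At the onset, where the pressure vanishes, this yields the finite value $c_s^2=\frac29(1+\Nc V_0/M)$. Hadrons that yield to pressure are familiar from excluded-volume models \cite{Kagiyama}. Here the deformation is driven by the quark Pauli principle.

\section{Quark saturation for rigid baryons}\label{sec:rigid}

\subsection{Sum rule}

With $\int_{\vk}=\int\rmd^3k/(2\pi)^3$, the model is defined by \cite{FKM,FKMY}
\begin{equation}
f_Q(\vq)=b\int_{\vk}f_B(\vk)\,\varphi(\vq-\vk/\Nc),\qquad
n=g\int_{\vk}f_B,\qquad
\varepsilon[f_B]=g\int_{\vk}E\,f_B ,
\label{eq:model}
\end{equation}
where $\int_{\vq}\varphi=1$. Symmetric matter has $(g,b)=(4,1)$. Neutron matter has $(g,b)=(2,2/3)$, with $f_Q$ referring to $d$ quarks. We write $\calN=b\Nc^3>1$.

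We call a state \emph{admissible} if $0\le f_B\le1$ and $f_Q\le1$. The equation of state $\varepsilon(n)$ is the infimum of the energy over admissible states of density $n$, which need not be isotropic. As usual $\mu_B=\rmd\varepsilon/\rmd n$, $P=n\mu_B-\varepsilon$ and $c_s^2=\rmd P/\rmd\varepsilon$.

In this section $\varphi$ and $E$ are fixed radial functions. For $q,k>0$ they are continuously differentiable, with $\varphi'<0$ and $E'>0$. We take $E(0)=M>0$ and $E\to\infty$ at large $k$. It is convenient to define
\begin{equation}
h(k)=b\,\varphi(k/\Nc),\qquad f_Q(0)=\int_{\vk}h\,f_B .
\end{equation}
Among balls of a given radius, the one centered at the origin carries strictly the largest weight of $\varphi$. For a baryon Fermi sphere, $f_Q$ therefore has its only maximum at $q=0$. The sphere is admissible up to the momentum $k_s$ given by $\int_{k<k_s}h=1$, and we denote the corresponding density by $n_s$. For $n\le n_s$ the energy is that of the Fermi gas, $\varepsilon_0(n)$.

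\subsection{The singularity is unavoidable}

\noindent\textbf{Result 1.} \emph{If $\int_{\vq}\varphi^2<\infty$, then}
\begin{equation}
\frac{\varepsilon(n_s+\delta)-\varepsilon_0(n_s+\delta)}{\delta^2}\to\infty\qquad(\delta\to0^+).
\label{eq:nogo}
\end{equation}
\emph{Hence $c_s$ is unbounded at $n_s$. If $\varphi$ is bounded, $\mu_B$ and $P$ jump at $n_s$.}
\medskip

To prove this, let $f_B$ be admissible with density $n_s+\delta$. Let $f_0=\Theta(k_F-k)$ have the same density, with $k_s<k_F<2k_s$, and put $u=|f_B-f_0|\le1$. The function $f_0-f_B$ has zero integral. It is nonnegative for $k<k_F$ and nonpositive for $k>k_F$. With $E_F=E(k_F)$ and $h_F=h(k_F)$, it follows that
\begin{align}
D&\equiv\frac{\varepsilon[f_B]-\varepsilon_0}{g}=\int_{\vk}|E-E_F|\,u ,\\
\int_{\vk}|h-h_F|\,u&=\int_{\vk}h\,(f_0-f_B)\ge\int_{k_s<k<k_F}h\ \ge\ \frac{h_F\,\delta}{g}.
\label{eq:need}
\end{align}
The first inequality is the constraint $f_Q(0)\le1$.

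We split the left side of Eq.~\eqref{eq:need} at a momentum $\eta\le k_s/2$. For $k\ge\eta$ we have $|h-h_F|\le C_\eta|E-E_F|$, with $C_\eta$ independent of $k_F$. On $[\eta,3k_s]$ this is the mean value theorem. Beyond $3k_s$, $h$ is bounded and $E-E_F$ is bounded away from zero.

For $k<\eta$ we have $E_F-E\ge c\equiv E(k_s)-E(k_s/2)$, so that $\int_{k<\eta}u^2\le\int_{k<\eta}u\le D/c$. The Schwarz inequality then gives
\begin{equation}
\frac{h_F\,\delta}{g}\le C_\eta D+\omega_\eta\sqrt{D/c},\qquad \omega_\eta^2=\int_{k<\eta}h^2 .
\label{eq:split}
\end{equation}
Suppose $D\le K\delta^2$ along a sequence $\delta\to0$. Dividing by $\delta$, we find $h(k_s)/g\le\omega_\eta\sqrt{K/c}$ for every $\eta$. This is impossible because $\omega_\eta\to0$ as $\eta\to0$, and Eq.~\eqref{eq:nogo} follows. A bounded $c_s^2=(n/\mu_B)\,\rmd\mu_B/\rmd n$ would imply $\varepsilon-\varepsilon_0=O(\delta^2)$, so it is excluded.

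For bounded $\varphi$, the last term in Eq.~\eqref{eq:split} can be replaced by $h(0)D/c$. Then $D$ is at least linear in $\delta$, and $\mu_B$ jumps. This completes the proof.

The Yukawa form is square integrable, and so is the $\varphi$ of any baryon with a finite rms radius. Indeed $\langle r^2\rangle\ge\int_{\vq}|\nabla\sqrt\varphi|^2$, which is the inequality of Ref.~\cite{HO} with position and momentum exchanged. The Sobolev inequality then makes $\varphi^3$ integrable, and hence also $\varphi^2$. Adding a smooth function of $n$ to the energy does not affect Eq.~\eqref{eq:nogo}.

\subsection{Exact ground state for smooth distributions}\label{sec:shell}

We now assume that $\varphi$ and its first two derivatives are bounded and continuous on $\mathbb R^3$, and that $h$ is a strictly convex function of $E$. As an example, take
\begin{equation}
E=\sqrt{M^2+k^2},\qquad \varphi\propto(1+\alpha t)\,\rme^{-t},\qquad t=q^2/2\sigma^2,\qquad 0\le\alpha<1 .
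\label{eq:gauss}
\end{equation}
This includes the Gaussian ($\alpha=0$) and the form used in Ref.~\cite{MCS}. Here $-\rmd h/\rmd E\propto(1-\alpha+\alpha t)\,\rme^{-t}E$. Its logarithmic derivative shows that convexity holds if $\alpha/(1-\alpha)+(\Nc\sigma/M)^2\le1$.

Consider the hollow shell
\begin{equation}
f_*=\Theta(k-k_1)\,\Theta(k_2-k),\qquad
\int_{k_1<k<k_2}h=1,\qquad
n=\frac{g\,(k_2^3-k_1^3)}{6\pi^2},
\label{eq:shell}
\end{equation}
and write $h_i=h(k_i)$, $E_i=E(k_i)$. Along this family $h_2k_2^2\,\rmd k_2=h_1k_1^2\,\rmd k_1$. Since $h_1>h_2$, the density increases with $k_1$, and there is exactly one shell for each $n>n_s$.

\medskip
\noindent\textbf{Result 2.} \emph{The shell \eqref{eq:shell} is the unique ground state on an interval of densities above $n_s$, where}
\begin{equation}
\mu_B=\frac{E_2h_1-E_1h_2}{h_1-h_2},\qquad
\mu_B(n_s^+)-\mu_B(n_s^-)=\frac{[E(k_s)-M]\,h(k_s)}{h(0)-h(k_s)} .
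\label{eq:mu}
\end{equation}
\emph{For the Gaussian with $\Nc\sigma\le M$, it is the ground state if and only if}
\begin{equation}
x_1^3\,\rme^{-x_1^2/2}\le x_2^3\,\rme^{-x_2^2/2},\qquad x_i=\frac{k_i}{\Nc\sigma}.
\label{eq:range}
\end{equation}

We first show that $f_*$ is optimal whenever it is admissible. As in Ref.~\cite{Nowak} we use a multiplier for the quark constraint, but here it acts only at $q=0$. Put $\lambda=(E_2-E_1)/(h_1-h_2)>0$ and $\mu=E_1+\lambda h_1=E_2+\lambda h_2$. The function $E+\lambda h-\mu$ is strictly convex in $E$ and vanishes at $E_1$ and $E_2$. It is thus negative inside the shell and positive outside. For any admissible $f_B$ of the same density,
\begin{equation}
\int_{\vk}E\,(f_B-f_*)=\int_{\vk}(E+\lambda h-\mu)(f_B-f_*)+\lambda\,[1-f_Q(0)]\ \ge0 ,
\end{equation}
with equality only for $f_B=f_*$. Differentiating along the family gives $\rmd\varepsilon/\rmd n=\mu$. This is the first of Eqs.~\eqref{eq:mu}, and the limit $k_1\to0$ gives the second.

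Next we check admissibility. At $k_1=0$, Gauss's theorem gives $\nabla^2f_Q(0)\propto\varphi'(k_s/\Nc)<0$. By isotropy, the Hessian of $f_Q$ is negative definite in a small ball around the origin. Outside that ball $\sup f_Q<1$. Both properties persist for small $k_1$, because $f_Q$ and its first two derivatives converge uniformly as $k_1\to0$. Since $f_Q(0)=1$ and $\nabla f_Q(0)=0$, the shell is admissible for small $k_1$.

For the Gaussian we can find the whole range. Let $\xi=q/\sigma$ and $\chi(x)=\sqrt{2/\pi}\,x^2\rme^{-x^2/2}$. The angular integration in Eq.~\eqref{eq:model} gives
\begin{equation}
f_Q=\calN\rme^{-\xi^2/2}\int_{x_1}^{x_2}\rmd x\,\chi(x)\,S(x^2),\qquad
S(\tau)=\frac{\sinh(\xi\sqrt\tau)}{\xi\sqrt\tau}.
\end{equation}
The normalization of $\varphi$ implies $\int_0^\infty\chi S\,\rmd x=\rme^{\xi^2/2}$. Define $m(x)=\calN f_*-1$. It is positive in the shell and negative outside, and $\int\chi m\,\rmd x=0$.

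The function $S$ is increasing and convex in $\tau$, because its Taylor coefficients are positive. Let $\ell(\tau)$ be the straight line that meets $S$ at $x_1^2$ and $x_2^2$, with slope $\ell'\ge0$. Then $m\,(S-\ell)\le0$ everywhere; this is the standard crossing argument \cite{KN}. Hence
\begin{equation}
\rme^{\xi^2/2}(f_Q-1)=\int\chi\,m\,S\,\rmd x\le\int\chi\,m\,\ell\,\rmd x=\ell'J ,
\end{equation}
where
\begin{equation}
J=\calN\int_{x_1}^{x_2}\chi\,(x^2-3)\,\rmd x=\calN\,[\,x_1\chi(x_1)-x_2\chi(x_2)\,].
\end{equation}
So $J\le0$ is sufficient for admissibility. It is also necessary, since $f_Q=1+J\xi^2/6+O(\xi^4)$. This proves Eq.~\eqref{eq:range}.

Because $\rmd J/\rmd x_1=\calN\chi(x_1)(x_2^2-x_1^2)>0$, the range is a single interval $n_s<n\le n_*$. The ratio $n_*/n_s$ depends only on $\calN$. The onset condition $\calN\int_0^{x_s}\chi\,\rmd x=1$ gives $x_s^2\simeq0.380$ for neutron matter and $0.284$ for symmetric matter. At $n_*$ the shell is thin and lies at $x\simeq\sqrt3$, so that
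\begin{equation}
\frac{n_*}{n_s}\simeq\frac{3\sqrt{\pi/2}\ \rme^{3/2}}{\calN x_s^3}\simeq4.0\ \ \text{(neutron)},\qquad 4.1\ \ \text{(symmetric)} .
\end{equation}
The jump in $\mu_B$ is respectively $4.8$ and $6.5$ times the Fermi kinetic energy $E(k_s)-M$.

For $n_s=2n_0$ the exact solution thus extends to about $8n_0$. Throughout this range the baryon bulk is empty, as in the ansatz of Ref.~\cite{MR}. Result 2 also answers the question of Ref.~\cite{MCS} at fixed mean fields: wherever it applies, a state with bulk occupation $1/\Nc^3$ does not minimize the energy. The Yukawa form behaves differently because $\nabla^2\varphi>0$ for all $q>0$. A hollow shell then has a local minimum of $f_Q$ at the origin and is never admissible with $f_Q(0)=1$.

\section{IdylliQ model with deformable baryons}\label{sec:soft}

\subsection{The model}

We now drop assumption (ii), while keeping Eq.~\eqref{eq:model} and both Pauli constraints. We set $b=1$ and $k_F=(6\pi^2n/g)^{1/3}$. Result 3 below holds for other $b$ with $k_F$ replaced by $b^{1/3}k_F$.

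One new input is needed, the energy of a deformed baryon. We use the additive form of Refs.~\cite{FKM,Kojo26}, for massless quarks and with the confining energy written explicitly:
\begin{equation}
E(k;\varphi)=\Nc\Big[\int_{\vq}|\vq\,|\,\varphi(\vq-\vk/\Nc)+W[\varphi]-V_0\Big].
\label{eq:EB}
\end{equation}
Here $V_0\ge0$ is the usual constant of potential models, and $W>0$ is the energy in a potential proportional to $r^\beta$ with $\beta>0$. We use only its scaling,
\begin{equation}
W[\varphi_s]=s^{-\beta}\,W[\varphi],\qquad \varphi_s(\vq)=s^{-3}\varphi(\vq/s).
\end{equation}

The energy is minimized over $f_B$ and over a family of radial $\varphi$ with finite $\langle q^2\rangle$ and $W$. The family must be closed under $\varphi\to\varphi_s$. It may consist of Gaussians of arbitrary width, for example, or of all shapes. The vacuum mass is $M=\inf_\varphi E(0;\varphi)$, which we take to be positive, and we define
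\begin{equation}
\gamma=1+\Nc V_0/M .
\end{equation}
If a decreasing, square-integrable $\varphi$ is frozen in Eq.~\eqref{eq:EB}, Result 1 applies. The cure found below therefore comes from the deformation alone.

\subsection{Causality at all densities}

\noindent\textbf{Result 3.} \emph{For every $\Nc$ and at every density,}
\begin{equation}
c_s^2\le c_{\max}^2\equiv\max\Big\{\frac{\beta\gamma}{9},\ \frac{4\gamma}{9+3\gamma}\Big\}.
\label{eq:bound}
\end{equation}
\emph{This holds in the sense $\rmd P\le c_{\max}^2\,\rmd\varepsilon$, so upward jumps of $P$ are excluded. Moreover $P/\varepsilon\to1/3$ as $n\to\infty$, and if $V_0>0$, then $c_s^2$ exceeds $1/3$ at some density.}
\medskip

The proof is a virial-type scaling argument and does not require the minimizer. The map $f_B(\vk)\to f_B(\vk/s)$, $\varphi\to\varphi_s$ sends $f_Q(\vq)$ to $f_Q(\vq/s)$. It is therefore a bijection between the admissible states at $n$ and at $s^3n$. The kinetic energy density $T$ scales as $s^4$, and the confining energy density $V$ as $s^{3-\beta}$. Hence
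\begin{equation}
\te\equiv\varepsilon+\Nc V_0n=n^{1-\beta/3}\,G(z),\qquad
G(z)=\inf\,(Tz+V),\qquad z=n^{(1+\beta)/3},
\end{equation}
where the infimum runs over admissible states of unit density. As an infimum of nonnegative affine functions, $G$ is concave and nonnegative. Thus $G''\le0$ as a distribution, and $zG'\le G$.

Let $X=n\,\rmd/\rmd n-1$, so that $X\te=P$. Direct differentiation gives
\begin{align}
\big(X-\tfrac13\big)\te&=\tfrac{1+\beta}{3}\,n^{1-\beta/3}\,(zG'-G)\le0 ,\label{eq:first}\\
\big(X+\tfrac\beta3\big)\big(X-\tfrac13\big)\te&=\big(\tfrac{1+\beta}{3}\big)^2n^{1-\beta/3}\,z^2G''\le0 .
\end{align}
These two inequalities read
\begin{equation}
P\le\frac{\te}{3},\qquad
n\frac{\rmd P}{\rmd n}\le\frac\beta9\,\te+\frac{4-\beta}{3}\,P .
\label{eq:dP}
\end{equation}

We need two more facts. First, multiplying $f_B$ by a constant smaller than one preserves admissibility and the energy per baryon. So $\varepsilon/n$ is nondecreasing and $P\ge0$. Second, $E(k;\varphi)$ is convex and even in $\vk$, so $E\ge M$. This gives $\varepsilon\ge Mn$ and $\te\le\gamma\varepsilon$. With $n\,\rmd\varepsilon/\rmd n=\varepsilon+P$, Eq.~\eqref{eq:dP} now yields
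\begin{equation}
c_s^2\le\frac{\beta+3(4-\beta)\,x}{9\,(\gamma^{-1}+x)},\qquad x=\frac{P}{\te}\in\big[0,\tfrac13\big].
\end{equation}
The right side is monotonic in $x$, and its endpoint values give Eq.~\eqref{eq:bound}. If $\varepsilon(n)$ is not convex, the Maxwell construction inserts segments with $c_s=0$, and the bound survives.

For the high-density statements we use the angular average
\begin{equation}
\big\langle|\vec p+\vq\,|\big\rangle
=\max(p,q)+\frac{\min(p,q)^2}{3\max(p,q)}\ \le\ p+\frac{q^2}{3p}.
\label{eq:angle}
\end{equation}
For $q\le p$ this is an equality, and for $q>p$ the inequality is equivalent to $(q-p)^3\ge0$.

The constraint $f_Q\le1$ implies $T\ge\varepsilon_{\rm free}\equiv\frac34\Nc nk_F$. For an upper bound, take $f_B=\Theta(\Nc k_F-k)/\calN$, which is admissible for every $\varphi$. We apply Eq.~\eqref{eq:angle} with $p=k/\Nc$ and $\langle1/p\rangle=3/(2k_F)$. For any fixed member $\varphi$ of the family,
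\begin{equation}
0\le\frac{\te-\varepsilon_{\rm free}}{\Nc n}\le
\inf_s\Big[\frac{s^2\langle q^2\rangle_\varphi}{2k_F}+\frac{W[\varphi]}{s^\beta}\Big]\to0\qquad(n\to\infty).
\label{eq:asym}
\end{equation}
Thus $G/z$ has a positive limit, and by concavity $G'$ has the same limit. Equation~\eqref{eq:first} then gives $P/\varepsilon\to1/3$.

Finally, we use the link between the trace anomaly and the sound speed \cite{FFMP}. Suppose that $c_s^2\le1/3$ everywhere. Since $P$ and $\varepsilon$ vanish at $n=0$, we would have $P\le\varepsilon/3$. The ratio $\varepsilon/\varepsilon_{\rm free}$ would then be nonincreasing and would approach one from above. But for $V_0>0$, Eq.~\eqref{eq:asym} gives $\varepsilon<\varepsilon_{\rm free}$ at large $n$. This contradiction completes the proof.

\subsection{Exact solution at large $\Nc$}\label{sec:airy}

We now allow all shapes and choose harmonic confinement,
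\begin{equation}
W[\varphi]=\Lambda^3\langle r^2\rangle=\Lambda^3\int_{\vq}|\nabla\sqrt\varphi|^2 ,\qquad\beta=2 .
\end{equation}
The model will be compared with a problem for $\psi=\sqrt{f_Q}$ alone:
\begin{equation}
\varepsilon_\infty(n)=\min\Big\{g\Nc\int_{\vq}\big[(q-V_0)\psi^2+\Lambda^3|\nabla\psi|^2\big]\ :\ 0\le\psi\le1,\ \ g\int_{\vq}\psi^2=n\Big\}.
\label{eq:obstacle}
\end{equation}
Let $-w_1\simeq-2.338$ and $-w_\infty\simeq-1.019$ be the first zeros of $\Ai$ and $\Ai'$. For $w_\infty<w\le w_1$ define
\begin{equation}
y=\frac{\Ai(-w)}{\Ai'(-w)},\qquad \frac{\rmd y}{\rmd w}=-(1+wy^2).
\label{eq:riccati}
\end{equation}
The derivative follows from the Airy equation. As $w$ decreases, $y$ increases from $0$ to $\infty$.

\medskip
\noindent\textbf{Result 4.} \emph{For every $\Nc$ and $n$,}
\begin{equation}
0\le\varepsilon-\varepsilon_\infty\le\frac{3nk_F}{10\Nc}=\frac{2}{5\Nc^2}\,\varepsilon_{\rm free}.
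\label{eq:sandwich}
\end{equation}
\emph{In the problem \eqref{eq:obstacle}, quarks saturate at $n_s=g\Lambda^3/2\pi^2$. Below $n_s$ one has $\varepsilon_\infty=Mn$ with $M=\Nc(w_1\Lambda-V_0)$. Above $n_s$, $f_Q=1$ for $q\le y\Lambda$, and}
\begin{gather}
\frac{n}{n_s}=1+wy^2+\frac{y^3}{3},\qquad
\mu_B=\Nc\big[(y+w)\Lambda-V_0\big],\qquad
P=\frac{g\Nc\Lambda^4}{24\pi^2}\,y^3(y+4w),\label{eq:eos}\\
c_s^2=\frac{y\,(1+wy^2+y^3/3)}{(y+w-V_0/\Lambda)\,(2+2wy^2+y^3)} .\label{eq:cs}
\end{gather}

We begin with Eq.~\eqref{eq:sandwich}. The Schwarz inequality applied to the sum rule gives
\begin{equation}
\frac{|\nabla f_Q|^2}{f_Q}\le\int_{\vk}f_B(\vk)\,\frac{|\nabla\varphi|^2}{\varphi}\Big|_{\vq-\vk/\Nc}.
\end{equation}
After integration this reads $g\Lambda^3\int_{\vq}|\nabla\sqrt{f_Q}|^2\le nW[\varphi]$. The other terms in the energy depend only on $f_Q$, so $\varepsilon\ge\varepsilon_\infty$.

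For the upper bound, let $\psi_*$ be the minimizer constructed below. Choose $\varphi=g\psi_*^2/n$ and $f_B=\Theta(k_F-k)$. Then $f_Q$ is an average of translates of $\psi_*^2\le1$, so the state is admissible. By Eq.~\eqref{eq:angle}, its energy exceeds $\varepsilon_\infty$ by at most $n\langle k^2\rangle\langle1/q\rangle_\varphi/(3\Nc)$. Here $\langle k^2\rangle=3k_F^2/5$. Because $\psi_*^2\le1$, the average $\langle1/q\rangle_\varphi$ cannot exceed its value $3/(2k_F)$ for a filled sphere. This proves Eq.~\eqref{eq:sandwich}.

We now solve the problem \eqref{eq:obstacle} in units $\Lambda=1$. Put $\bar\mu=y+w$ and
\begin{equation}
\psi_*(q)=\begin{cases}1,&q\le y,\\[2pt] v(q)/q,&q>y,\end{cases}
\qquad v(q)=\frac{\Ai(q-\bar\mu)}{\Ai'(-w)} .
\end{equation}
Since $v(y)=y$ and $v'(y)=1$, both $\psi_*$ and $\psi_*'$ are continuous. Also $\psi_*>0$, because $q-\bar\mu>-w_1$ for $q>y$. In that region $(q^2\psi_*')'=q^2(q-\bar\mu)\psi_*$. So $q^2\psi_*'$ decreases from zero until $q=\bar\mu$, and then increases to zero at infinity. Hence $\psi_*'\le0$ and $\psi_*\le1$.

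Introduce the Pauli potential $U(q)=(\bar\mu-q)\,\Theta(y-q)\ge0$ and the operator $H=-\nabla^2+q+U-\bar\mu$. Then $H\psi_*=0$ everywhere. Since $\psi_*$ is positive, integration by parts gives $\langle\psi,H\psi\rangle=\int_{\vq}\psi_*^2\,|\nabla(\psi/\psi_*)|^2\ge0$. For any $0\le\psi\le1$ we obtain
\begin{equation}
\int_{\vq}\big[|\nabla\psi|^2+(q-\bar\mu)\psi^2\big]=\langle\psi,H\psi\rangle-\int_{\vq}U\psi^2\ \ge\ -\int_{\vq}U .
\end{equation}
For $y>0$, equality holds only for $\psi=\psi_*$. Thus $\psi_*$ is the global minimizer at $\mu_B=\Nc(\bar\mu-V_0)$, and the pressure is $P=g\Nc\int_{\vq}U$, as given in Eq.~\eqref{eq:eos}.

The density follows from the identity $v^2=[(q-\bar\mu)v^2-v'^2]'$, which gives $\int_y^\infty v^2\,\rmd q=1+wy^2$. For $y=0$ we have $U=0$, and the multiples $\sqrt{n/n_s}\,\psi_*$ are the minimizers for $n\le n_s$. Lastly, Eq.~\eqref{eq:riccati} gives
\begin{equation}
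\frac{\rmd\bar\mu}{\rmd w}=-wy^2,\qquad
\frac{\rmd(n/n_s)}{\rmd w}=-wy\,(2+2wy^2+y^3),
\end{equation}
from which Eq.~\eqref{eq:cs} follows. This completes the proof.

The solution is a filled quark Fermi sea with a diffuse surface of width $\sim\Lambda$. The trial state shows that no baryon shell is needed at leading order in $1/\Nc$. The sound speed is continuous, with the limits
\begin{equation}
c_s^2\simeq\frac{\Nc\Lambda}{2M}\sqrt{\frac{n-n_s}{w_1n_s}}\quad(n\to n_s^+),\qquad
c_s^2\simeq\frac13\Big(1+\frac{V_0}{y\Lambda}\Big)\quad(n\to\infty).
\end{equation}
For $V_0>0$ it therefore has a finite maximum above $1/3$. The onset behavior $(n-n_s)^{-1/2}$ of the Yukawa model \cite{FKM} has become $(n-n_s)^{+1/2}$.

Both parameters are fixed in vacuum, where the problem reduces to the known massless oscillator \cite{Li}. The virial theorem gives $r_B^2\equiv\langle r^2\rangle=w_1/(3\Lambda^2)$. For $\Nc=3$ and $M=939$ MeV,
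\begin{equation}
\gamma=\frac{\Nc w_1^{3/2}}{\sqrt3\,Mr_B}\simeq\frac{1.30\ {\rm fm}}{r_B}.
\end{equation}
By Result 3, the $\Nc=3$ model is causal for all radii between $0.3$ and $1.3$ fm. For $r_B=0.5$ fm it has $c_s^2\le0.62$, and for $r_B=0.8$ fm it has $c_s^2\le0.47$.

For $r_B=0.7$ fm the leading-order solution has $n_s\simeq2.5n_0$ in symmetric matter. Inserting tabulated Airy values \cite{AS} at $w=1.9,\,1.7,\,1.5,\,1.3,\,1.2$ gives
\begin{equation}
n/n_s\simeq1.5,\ 2.5,\ 5.5,\ 21,\ 70,\qquad c_s^2\simeq0.19,\ 0.28,\ 0.35,\ 0.39,\ 0.38 .
\end{equation}
The matter stiffens quickly after saturation. The maximum, however, is broad and lies at high density.

\section{The hyperon threshold}\label{sec:hyperons}

We consider neutrons and one $uds$ hyperon $Y$. As in Refs.~\cite{FKMY,Kojo26}, their $(u,d,s)$ fractions are $(\frac13,\frac23,0)$ and $(\frac13,\frac13,\frac13)$. For $d$-quark saturation near $2n_0$, Ref.~\cite{Kojo26} places the hyperon onset near $5n_0$.

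For rigid baryons this delay depends on the Yukawa form. Take a common smooth $\varphi$ as in Sec.~\ref{sec:shell}, and start from the neutron sphere at $n_s$. In a small ball around $k=0$, set $f_n=1/2$ and $f_Y=1$. This leaves $f_d$ unchanged, and $f_u,f_s\le f_d$, so the state is admissible. If the density rises by $\delta$, the energy rises by $(2M_Y-M_N)\,\delta+o(\delta)$. Hyperons are therefore present immediately above $n_s$ whenever
\begin{equation}
\mu_B(n_s^+)>2M_Y-M_N ,
\end{equation}
with the neutron-matter value $\mu_B(n_s^+)$ taken from Eq.~\eqref{eq:mu}. A Gaussian with $n_s=2n_0$ has $\Nc\sigma\simeq0.68$ GeV, $E(k_s)\simeq1.03$ GeV and $\mu_B(n_s^+)\simeq1.45$ GeV. For the lightest hyperon $2M_Y-M_N\simeq1.29$ GeV, so the delay in density disappears.

Deformation restores a delay. We show this at leading order in $1/\Nc$, where the energy is a sum of functionals \eqref{eq:obstacle}, one for each flavor. The strange quark kinetic energy includes a mass, adjusted to reproduce $M_Y$. Let $\mu_*(\nu)$ be the chemical potential of Eq.~\eqref{eq:eos} as a function of $\nu=n/n_s$, with $\mu_*=M_N$ for $\nu\le1$. If $n_s$ now denotes the $d$-quark saturation density, neutron matter has
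\begin{equation}
\mu_B=\tfrac23\,\mu_*(\nu)+\tfrac13\,\mu_*(\nu/2).
\end{equation}
Converting one neutron into a hyperon replaces $\Nc/3$ $d$ quarks by $s$ quarks. The energy changes by $M_Y-M_N-[\mu_*(\nu)-M_N]/3$. Since the functional is convex in the quark occupations, the onset occurs exactly where this quantity vanishes:
\begin{equation}
\mu_*(\nu_Y)=3M_Y-2M_N,\qquad
\mu_B^{\rm onset}=2M_Y-M_N+\tfrac13\big[\mu_*(\nu_Y/2)-M_N\big].
\end{equation}
Because $\mu_*$ is continuous, $\nu_Y>1$. The threshold of Ref.~\cite{FKMY} is recovered for $\nu_Y\le2$. It is exceeded for $\nu_Y>2$, when the $u$ quarks have also saturated. We do not quote an onset density for $\Nc=3$, where the neglected baryon kinetic energy is comparable to $M_Y-M_N$.

\section{Summary}\label{sec:summary}

The singular sound speed of the IdylliQ model comes from the rigidity of its baryons. It occurs for every decreasing, square-integrable quark distribution. For the smooth distributions of Sec.~\ref{sec:shell}, the exact state above saturation is a hollow shell, and the pressure jumps.

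When the baryon can change its size, the same sum rule and Pauli constraints give the bound \eqref{eq:bound} for all $n$ and $\Nc$. With harmonic confinement and realistic radii, the equation of state is causal, its squared sound speed overshoots $1/3$, and it approaches $P=\varepsilon/3$. At large $\Nc$ it is given in closed form by Eq.~\eqref{eq:eos}.

Several questions remain. The baryon energy \eqref{eq:EB} is a model choice. At $\Nc=3$ we have bounds on $\varepsilon$ and $c_s$, but not the exact state, and Eq.~\eqref{eq:cs} refers to the large-$\Nc$ equation of state. That solution has no sharp peak at $2$--$3n_0$, and we have made no fit to neutron star data. Such a fit will require baryon interactions, including the scalar field that swells the baryon \cite{SMC} and so competes with the broadening of $\varphi$ found here.

\end{document}
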